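\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\uu}{\mathfrak u}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
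\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{Moduli of polarized varieties as moduli of $A_\infty$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk identified the moduli of pointed curves with a nonspecial ample divisor with the moduli of minimal $A_\infty$-structures on a finite-dimensional algebra. We extend this theorem to all dimensions, working over $\Z$. Pointed curves are replaced by polarized Cohen--Macaulay projective schemes with a reduced zero-dimensional linear section. Every smooth projective variety, with any sufficiently ample line bundle, occurs in our moduli spaces. Outside an explicit exceptional locus, all minimal $A_\infty$-structures on the resulting algebras come from commutative schemes. In dimension $d$ they are determined by the products $m_i$ with $i\le 4d+4$.
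\end{abstract}

\maketitle

\section*{Introduction}

A generator $G$ of the perfect derived category of a projective variety encodes this category in a minimal $A_\infty$-structure on the finite-dimensional algebra $\Ext^*(G,G)$. For curves, $G$ can be chosen so that the algebra stays fixed while the curve varies, and so that every $A_\infty$-structure on it comes from a curve. Building on \cite{LPe} and \cite{FP}, Polishchuk proved this in \cite[Thm.\ A]{P1} for curves of genus $g$ with a nonspecial ample divisor $p_1+\ldots+p_g$, over a field of characteristic $\neq 2,3$. The theorem was extended to $n\ge g$ points and to more general base rings in \cite{LPo} and \cite[Thm.\ B]{P2}. There the algebra depends on a point of a Grassmannian. A version for orders over curves is given in \cite{P3}; see also the book \cite{P4}.

In higher dimensions, Lekili and Ueda \cite{LU} obtained an isomorphism of this kind for unfoldings of certain weighted homogeneous hypersurface singularities. They assume that the category of matrix factorizations has a tilting object and that there are no twisted deformations. The goal of the present paper is to extend Polishchuk's theorem to arbitrary smooth projective varieties, together with their Cohen--Macaulay degenerations.

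To state the result, we describe the objects over a field $k$; families are defined in Section \ref{marked-sec}. A {\it marked scheme} of dimension $d$ and degree $n$ is a projective Cohen--Macaulay scheme $X$ of pure dimension $d$ with the following data: an ample line bundle $L$, sections $t_1,\ldots,t_d$ of $L$ that cut out a reduced set $Z=\{p_1,\ldots,p_n\}$ of rational points, and a trivialization of $L|_Z$. We call it {\it nonspecial} if $H^0(X,\OO)=k$ and
$$H^i(X,L^j)=0 \quad\text{for } i>0,\ j>0, \quad\text{and for } i<d,\ j<0.$$
For $d=1$ this is a connected reduced curve with a nonspecial ample divisor $p_1+\ldots+p_n$ and nonzero tangent vectors at the $p_i$. In any dimension, the vanishing conditions hold once $L$ is replaced by a high power. On K3 surfaces and abelian varieties they hold for every ample $L$.

Let $V$ be the space with basis $t_1,\ldots,t_d$. Our generator is the sum of the truncations of the Koszul complex:
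$$G=G_0\oplus\ldots\oplus G_d,\qquad G_a=\bigl[{\textstyle\bigwedge^d}V\ot L^{a-d}\to\ldots\to{\textstyle\bigwedge^a}V\ot\OO_X\bigr],$$
with the last term in degree $0$. Thus $G_0\simeq\bigoplus_i\OO_{p_i}$ and $G_d=\OO_X$. For $d=1$ we get the generator used in \cite{P1}.

The algebra $\Ext^*(G,G)$ will depend only on the following invariant. The projection $\pi\colon X\setminus Z\to\PP^{d-1}$ is affine, and $\pi_*\OO$ is filtered by the order of pole along the exceptional divisor of the blow-up of $Z$. The leading polar parts form a graded subalgebra
$$\BB\subset\bigoplus_{w\ge0}\OO_{\PP^{d-1}}(-w)^n,$$
which we call the {\it type} of $X$. For a nonspecial curve, the type amounts to the kernel of $k^n\to H^1(X,\OO)$. For an arithmetically Cohen--Macaulay subscheme of a projective space, it amounts to the homogeneous coordinate ring of $Z$.

We call a type {\it exceptional} if its generic fiber has a nonzero derivation of negative degree. By Lemma \ref{exc-lem}, the type of a nonspecial marked scheme is non-exceptional in each of the following cases:
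\begin{itemize}
\item[(a)] $L$ is globally generated and $h^0(L)\ge d+2$;
\item[(b)] $n\ge2$ and $(d+1)!\neq0$ in $k$;
\item[(c)] $(X,L)\not\simeq(\PP^d,\OO(1))$ and $(d+2)!\neq0$ in $k$.
\end{itemize}
So in characteristic zero, and for very ample $L$ in any characteristic, the only exception is $(\PP^d,\OO(1))$.

\medskip

\noindent{\bf Theorem A}. {\it Let $d\ge1$ and $n\ge1$.

\noindent
(i) The types of nonspecial marked schemes of dimension $d$ and degree $n$ are parametrized by a scheme $\cS_{d,n}$, locally of finite type over $\Z$. It carries a vector bundle of graded algebras $(E_\BB)$, and for each marked scheme of type $\BB$ there is a canonical isomorphism $\Ext^*(G,G)\simeq E_\BB$.

\noindent
(ii) Over the open subscheme $\cS^\circ_{d,n}$ of non-exceptional types, the moduli stack of nonspecial marked schemes is a scheme, affine and of finite type over $\cS^\circ_{d,n}$. It is naturally isomorphic to the moduli scheme of all minimal $A_\infty$-structures on the algebras $E_\BB$ up to gauge equivalence.

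\noindent
(iii) Any nonspecial marked scheme is determined up to isomorphism by its type and the products $m_i$ with $i\le 4d+4$.}

\medskip

Theorem A of \cite{P1} is the case $d=1$, $n=g$, $\BB_1=0$. For $d=1$, conditions (a)--(c) give the three cases of \cite[Thm.\ B]{P2}.

For $d\ge2$ one would expect noncommutative and gerby deformations to appear among the $A_\infty$-structures, since K3 surfaces and abelian varieties have both. Part (ii) says that our choice of generator excludes them. This gives a description of the derived categories of all smooth projective varieties.

\medskip

\noindent{\bf Corollary B}. {\it Let $k$ be an algebraically closed field of any characteristic. The categories $D^b(X)$ of connected smooth projective $d$-dimensional varieties over $k$ are precisely the categories $\Perf(E^\infty)$, where $E^\infty$ is a homologically smooth minimal $A_\infty$-algebra whose underlying graded algebra is $E_\BB$ for some $n$ and some $\BB\in\cS^\circ_{d,n}(k)$.}

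\medskip

For instance, there is a finite-dimensional complex algebra whose minimal $A_\infty$-structures form an affine space of dimension $114$, every point of which comes from a quintic threefold (Example \ref{hyp-ex}).

Neither nonspeciality nor the restriction to $\cS^\circ_{d,n}$ can be dropped from Theorem A(ii). In particular, if $H^d(X,L)\ne0$ then $\Ext^*(G,G)$ always has a non-geometric $A_\infty$-structure (Proposition \ref{sharp-prop}). We do not treat polarizations for which only the vanishing of the intermediate cohomology fails.

The proof has two parts. First, we degenerate $X$ to a cone $X_0$ depending only on $\BB$, and show that $\G_m$ acts on $\Ext^i_{X_0}(G,G)$ with weight $i$. The choice of $G$ is made for this purpose. Second, we show that deformations of negative weight do not change when $Z$ is removed from $X_0$. The complement is a family of reduced affine curves over $\PP^{d-1}$, and this forces such deformations to be commutative.

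Several ideas come from earlier work. The relation between negative weight deformations and compactifications is due to Pinkham \cite{Pi}. The use of a cone on which weights equal degrees comes from \cite{LPe} and \cite{P1}. The category in Section \ref{comp-sec} combines the auxiliary category of \cite[Sec.\ 4.5]{P1} with the category of an affine covering used in \cite{GS} and \cite{LV}.

Section \ref{marked-sec} describes marked schemes in terms of filtered algebras. In Section \ref{ext-sec} we compute the weights and construct the map to the moduli of $A_\infty$-structures. In Section \ref{moduli-sec} we prove that this map is an isomorphism.

\medskip

\noindent{\it Conventions}. The base ring $R$ is commutative and Noetherian. We write $V$ for the free $R$-module with basis $t_1,\ldots,t_d$, and set $S=R[t_1,\ldots,t_d]$, $\PP=\Proj S$, $\Omega^l=\Omega^l_{\PP/R}$. For a nonempty subset $I\subset\{1,\ldots,d\}$, let $\PP_I\subset\PP$ be the open subset where $t_a\ne0$ for all $a\in I$. All $A_\infty$-structures are strictly unital, and all Hochschild cochains are normalized.

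\section{Moduli of nonspecial marked schemes}\label{marked-sec}

\subsection{Marked schemes and filtered algebras}

\begin{defi}
A {\it marked scheme} over $R$ is a flat projective $R$-scheme $X$ with Cohen--Macaulay fibers of pure dimension $d$, together with
\begin{itemize}
\item an ample line bundle $L$;
\item sections $t_1,\ldots,t_d$ of $L$ whose zero scheme $Z$ is the disjoint union of $n$ ordered sections $p_i\colon\Spec R\to X$;
\item a trivialization of $L|_Z$.
\end{itemize}
\end{defi}

In each fiber the maximal ideal of $p_i$ has $d$ generators, so $X$ is smooth over $R$ along $Z$. The blow-up $\beta\colon\wt X\to X$ of $Z$ is the zero scheme in $X\times\PP$ of the composition $\Omega^1(1)\to V\ot\OO\to L$. It satisfies $R\beta_*\OO=\OO$. Let $\pi\colon\wt X\to\PP$ be the projection and $D=Z\times\PP$ the exceptional divisor. Then
$$\OO(D)=\beta^*L\ot\pi^*\OO(-1),\qquad \pi_*\bigl(\OO(wD)|_D\bigr)=\OO(-w)^n.$$
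The complement $U=X\setminus Z$ is affine over $\PP$. We denote by $U_I\subset U$ the preimage of $\PP_I$. For $w\ge0$ set
$$\FF_w=\pi_*\OO(wD),\qquad \HH_w=R^1\pi_*\OO(wD),$$
and set $\FF_{-1}=0$. The $\FF_w$ form an exhaustive filtration of the algebra $\cA=\pi_*\OO_U$. For $w\ge1$ there are exact sequences
\begin{equation}\label{five-eq}
0\to\FF_{w-1}\to\FF_w\to\OO(-w)^n\to\HH_{w-1}\to\HH_w\to0.
\end{equation}

\begin{defi}
A {\it type} over $R$ is a graded subalgebra $\BB\subset\bigoplus_{w\ge0}\OO_\PP(-w)^n$ such that $\BB_0=\OO_\PP$ and the quotients $\QQ_w=\OO(-w)^n/\BB_w$ are locally free and vanish for $w>d$. For $w<0$ we set $\BB_w=0$ and $\QQ_w=\OO(-w)^n$. We refer to $w$ as the {\it weight}.

A marked scheme {\it has type} $\BB$ if $\FF_0=\OO$ and the image of $\FF_w\to\OO(-w)^n$ is $\BB_w$ for all $w\ge1$.

A {\it filtered form} of $\BB$ is a commutative quasicoherent $\OO_\PP$-algebra $\cA$ with an exhaustive algebra filtration $0=\FF_{-1}\subset\FF_0\subset\ldots$ and an isomorphism $\gr\cA\simeq\BB$.
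\end{defi}

The next result extends the correspondence between curves and marked algebras in \cite[Sec.\ 1.2]{P1}.

\begin{prop}\label{form-prop}
The construction $X\mapsto\cA$ is an equivalence between the groupoid of marked schemes of type $\BB$ and the groupoid of filtered forms of $\BB$. It is compatible with base change.
\end{prop}

\begin{proof}
Given a filtered form, consider the graded $S$-algebra
$$\Gamma=\bigoplus_{j\ge0}\Gamma_j,\qquad\Gamma_j=H^0(\PP,\FF_j(j)),$$
and set $X=\Proj\Gamma$. Choose $j_0>d$ such that $\BB_0,\ldots,\BB_d$ are $j_0$-regular on all fibers. Since $\BB_w=\OO(-w)^n$ for $w>d$, the bundle $\FF_w$ is $j$-regular whenever $j\ge\max(w,j_0)$. Hence for $j>j_0$ the module $\Gamma_j$ is projective and commutes with base change, and for $e\ge0$ we have
\begin{equation}\label{reg-eq}
S_e\Gamma_j=H^0(\FF_j(j+e)),\qquad S_e\Gamma_j/S_{e+1}\Gamma_{j-1}=H^0(\BB_j(j+e))=S_e^{\oplus n}.
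\end{equation}

Taking $e=0$, we see that $\Gamma/V\Gamma$ agrees with $R^n[x]$ in degrees $>j_0$. So $\Gamma$ is finitely generated, $X$ is flat and projective, and $Z=\Proj R^n[x]$ consists of $n$ disjoint sections. For $j>j_0$ let $x_j\in\Gamma_j$ be a lift of $x^j$. The open subsets $t_a\neq0$ and $x_jx_{j+1}\ne0$ cover $X$. Therefore $L=\OO(1)$ is an ample line bundle, and $x$ trivializes it on $Z$.

By \eqref{reg-eq}, the graded algebra associated with the powers of the ideal of $Z$ is a polynomial algebra over $\OO_Z$ in $d$ variables. So $X$ is smooth of relative dimension $d$ along $Z$. Next, the degree zero part of $\Gamma[t_a^{-1}]$ is $\cA(\PP_{\{a\}})$, so $X\setminus Z=\Spec_\PP\cA$. This scheme is flat over $\PP$. At a point of $\PP$ with residue field $K$, the fiber of $\BB$ is a finite free module over $K[x^{d+1}]$. Hence the fiber of $\cA$ is finite and free over a polynomial ring in one variable. It follows that the fibers of $X$ are Cohen--Macaulay of pure dimension $d$.

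We now check that $\FF_\bullet$ is the filtration by the order of pole. A section of $\FF_w$ over $\PP_{\{a\}}$ has the form $\sigma/t_a^j$ with $j\ge w$ and $\sigma\in H^0(\FF_w(j))$. For $l>j_0$, formula \eqref{reg-eq} gives $x_l\sigma\in S_{j-w}\Gamma_{w+l}$. Thus $\sigma$, as a section of $L^j$, vanishes to order at least $j-w$ along $Z$. Its term of that order is its image in $H^0(\BB_w(j))\subset S_{j-w}^{\oplus n}$. So $\sigma/t_a^j$ has a pole of order at most $w$ along $D$, and its polar part of order $w$ is its class in $\BB_w$. As the maps $\BB_w\to\OO(-w)^n$ are injective, the two filtrations coincide.

Conversely, if $\cA$ comes from a marked scheme $X$, then $\Gamma_j=H^0(\wt X,\beta^*L^j)=H^0(X,L^j)$. So the construction recovers $X$ with its marking.
\end{proof}

The marked scheme $X_0$ corresponding to $\cA=\BB$ will be called the {\it cone} of type $\BB$. In this case
$$x^{d+1}S[x]^n\subset\Gamma=\bigoplus_{w\le j}H^0(\BB_w(j))\subset S[x]^n.$$
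We give $x$ weight $1$ and the $t_a$ weight $0$. This defines a $\G_m$-action on $(X_0,L)$. The second inclusion defines a finite morphism $\nu\colon\bigsqcup_{i=1}^n\PP^d\to X_0$. It is an isomorphism over the neighborhood
\begin{equation}\label{W-eq}
W=\{x^{d+1}\ne0\}=\Spec R^n[y_1,\ldots,y_d]
\end{equation}
of $Z$, where $y_a=t_a/x$ has weight $-1$. The sheaf $\nu_*\OO/\OO$ is supported on $U$, and its direct image on $\PP$ is $\bigoplus_{w\ge0}\QQ_w$.

\subsection{The type of a nonspecial marked scheme}

\begin{defi}
A marked scheme over $R$ is {\it nonspecial} if its fibers are nonspecial in the sense of the introduction and the $R$-modules $H^i(X,\OO)$ are projective. A type is {\it nonspecial} if the fibers of its cone are nonspecial.
\end{defi}

The projectivity condition is automatic for curves. In general it is necessary for $\Ext^*(G,G)$ to be projective. For a nonspecial marked scheme, all the modules $H^i(X,L^j)$ are projective and commute with base change.

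\begin{lem}\label{koszul-lem}
Let $X$ be a nonspecial marked scheme and let $w\ge0$.

\noindent
(i) The sheaves $\FF_w$ and $\HH_w$ are locally free and commute with base change. Moreover, $X$ has a type $\BB$, and for $w\ge1$ there are exact sequences
\begin{equation}\label{BQ-eq}
0\to\FF_{w-1}\to\FF_w\to\BB_w\to0,\qquad 0\to\QQ_w\to\HH_{w-1}\to\HH_w\to0.
\end{equation}

\noindent
(ii) Assume that $R$ is a field. In $D^b(\PP)$, the bundle $\FF_w$ is an iterated extension of objects
$$\Omega^l(l-w)[c],\qquad 0\le l\le w,\ c\ge0,$$
and $\HH_w$ is an iterated extension of objects
$$\Omega^w[-c],\ \ c\ge0,\qquad\text{and}\qquad\Omega^l(l-w)[l+1-d],\ \ w<l\le d-1.$$
\end{lem}

\begin{proof}
A fiber of $\pi\colon\wt X\to\PP$ is cut out by $d-1$ sections of $L$, and one more section cuts it down to a finite scheme. So it has dimension $1$. By the Cohen--Macaulay assumption, the Koszul complex of $\wt X\subset X\times\PP$ is therefore a resolution on each fiber over $\PP$. Hence the derived fibers of $\KK=R\pi_*\OO(wD)$ live in degrees $0$ and $1$. Also, $\KK$ has a finite increasing filtration with factors
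$$R\Gamma(X,L^{w-l})\ot\Omega^l(l-w)[l],\qquad l=0,\ldots,d-1.$$

Refine the step $l=w$ using the canonical filtration of $R\Gamma(X,\OO)$. We get a triangle $\KK'\to\KK\to\KK''$ in which $\KK'$ has the factors
$$H^0(L^{w-l})\ot\Omega^l(l-w)[l]\ \ (l<w),\qquad H^i(\OO)\ot\Omega^w[w-i]\ \ (i\le w),$$
and $\KK''$ has the factors
$$H^i(\OO)\ot\Omega^w[w-i]\ \ (i>w),\qquad H^d(L^{w-l})\ot\Omega^l(l-w)[l-d]\ \ (w<l<d).$$
The derived fibers of $\KK'$ live in degrees $\le0$, and those of $\KK''$ in degrees $\ge1$. So they are the truncations of the derived fibers of $\KK$, and are concentrated in degrees $0$ and $1$ respectively. Thus $\KK'=\FF_w$ and $\KK''[1]=\HH_w$ are vector bundles, compatible with base change. This proves (ii).

The lists of factors also show that $\FF_0=\OO$ and that $\HH_w=0$ for $w\ge d$. The rest of (i) follows from \eqref{five-eq}.
\end{proof}

\begin{lem}\label{cone-ns-lem}
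The type of a nonspecial marked scheme is nonspecial.
\end{lem}

\begin{proof}
We may assume that $R$ is a field. For the cone, $R\pi_*\OO(jD)$ is the complex $[\BB\to\bigoplus_{w>j}\OO(-w)^n]$. Hence
\begin{equation}\label{cone-coh-eq}
R\Gamma(X_0,L^j)=\bigoplus_{w\le j}R\Gamma(\BB_w(j))\oplus\bigoplus_{w>j}R\Gamma(\QQ_w(j))[-1].
\end{equation}
In particular, $H^0(X_0,\OO)=R$.

Bott's formula holds in any characteristic. It says that $H^i(\Omega^l(e))$ vanishes except in three cases: $i=0$ and $e>l$; $i=l$ and $e=0$; $i=d-1$ and $e<l+1-d$. Together with Lemma \ref{koszul-lem}(ii), it gives
\begin{align*}
H^{>0}(\FF_w(j))&=0&&\text{for } j\ge w,\\
H^*(\HH_w(j))&=0&&\text{for } 0<j\le w,\\
H^{<d-1}(\HH_w(j))&=0&&\text{for } j<0.
\end{align*}
By \eqref{BQ-eq}, we get $H^{>0}(\BB_w(j))=0$ for $j\ge w$, and $H^*(\QQ_w(j))=0$ for $0<j<w$. We also get $H^{<d-1}(\QQ_w(j))=0$ for $j<0<w$. The last vanishing holds for $j<w\le0$ as well, since then $\QQ_w(j)$ is a sum of copies of $\OO(j-w)$. It remains to substitute into \eqref{cone-coh-eq}.
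\end{proof}

A type is determined by the quotients $\QQ_1,\ldots,\QQ_d$. So types are parametrized by a locally closed subscheme of a product of $d$ Quot schemes of $\PP^{d-1}_\Z$. By Serre vanishing and duality, nonspeciality locally involves only finitely many $j$, so it is an open condition. We define $\cS_{d,n}$ to be the scheme of nonspecial types.

\subsection{Derivations of negative weight}

\begin{defi}
Let $\BB$ be a type over a field $k$, and let $B$ be its fiber at the generic point $\Spec K$ of $\PP$. We call $\BB$ {\it exceptional} if $B$ has a nonzero $K$-linear derivation of negative weight. A type over $R$ is {\it non-exceptional} if none of its fibers is exceptional.
\end{defi}

\begin{lem}\label{exc-lem}
Being non-exceptional is an open condition. It holds for the type of a marked scheme over a field in each of the cases (a), (b), (c) of the introduction.
\end{lem}

\begin{proof}
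Let $B\subset K^n[x]$ be the fiber of $\BB$ at any point of $\PP$. Inverting $x^{d+1}$ turns $B$ into $K^n[x,x^{-1}]$. So a derivation of weight $-r<0$ has the form $\delta=cx^{1-r}\partial_x$ with $c\in K^n$. If $r>d+2$ then $\delta$ kills $x^{d+1}$ and $x^{d+2}$, so $c=0$.

The algebra $B$ is generated in weights $\le2d+1$. So for each remaining $r$ the admissible $c$ form the kernel of a fiber of a map of vector bundles
$$\OO(r)^n\to\bigoplus_{w\le2d+1}\BB_w^\vee\ot\QQ_{w-r}.$$
The points of $\PP$ where all these kernels vanish form an open subset. Its image in $\Spec R$ is open, and it is the non-exceptional locus.

Now let $B$ be the generic fiber over a field, and suppose that $c\neq0$. We derive a contradiction in each case.

(a) The map $H^0(X,L)\to H^0(L|_Z)=k^n$ has kernel $H^0(\FF_0(1))=V$. So its image $N$ has dimension at least $2$, and no coordinate vanishes identically on $N$. We have $Nx\subset B_1$ and $\delta(bx)=cbx^{1-r}$ for $b\in N$. Since $cN\ne0$, we get $r=1$ and $cN\subset K\cdot1$. Then $c$ is invertible and $\dim N\le1$, a contradiction.

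(b) Choose a primitive idempotent $e_i\in K^n$ with $ce_i\neq0$. Let $w$ be minimal such that $e_ix^w\in B$. Then $1\le w\le d+1$, and $\delta(e_ix^w)=wce_ix^{w-r}\neq0$ contradicts minimality.

(c) By (b), we may assume that $n=1$. Then $B$ is the algebra of a semigroup $\Delta\subset\Z_{\ge0}$. If $1\in\Delta$ then $\BB_w=\OO(-w)$ for all $w\ge0$, so $\Gamma\simeq S[x]$ and $(X,L)\simeq(\PP^d,\OO(1))$. Otherwise, let $a$ be the least positive element of $\Delta$, and let $b$ be the least element not divisible by $a$. Both are at most $d+2$, so $\delta(x^a)$ and $\delta(x^b)$ are nonzero. The first forces $r=a$. The second then gives $b-a\in\Delta$, which contradicts the choice of $b$.
\end{proof}

\begin{lem}\label{comm-lem}
Let $\BB$ be a non-exceptional type over $R$, and let $B=\BB(\PP_I)$.

\noindent
(i) The algebra $B$ has no nonzero $R$-linear derivations of negative weight.

\noindent
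(ii) Let $A$ be an associative $R$-algebra with an exhaustive filtration $0=F_{-1}\subset F_0\subset\ldots$ such that $\gr A\simeq B$. Then $A$ is commutative. Its only filtered automorphism inducing the identity on $\gr A$ is the identity.
\end{lem}

\begin{proof}
(i) Such a derivation kills $B_0=\OO(\PP_I)$, so it is $B_0$-linear. Choose a finite filtration of $R$ by ideals with factors $R/\pp$, where $\pp$ is prime. Since $B$ is projective over $B_0$, this induces a filtration of $B$ by ideals with factors $B/\pp B$. Each factor embeds into the generic fiber of $\BB\ot k(\pp)$. By assumption, derivations of negative weight from $B$ to these generic fibers vanish. The claim follows.

(ii) Let $\phi$ be a filtered automorphism with $\gr\phi=\id$. If $\phi-\id$ lowers the filtration by $r\ge1$, then it induces a derivation of $B$ of weight $-r$. By (i), it therefore lowers the filtration by $r+1$. Hence $\phi=\id$. The same argument, applied to the derivation $[f,\cdot\,]$ for $f\in F_0$, shows that $F_0$ is central.

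Suppose that $[F_a,F_b]\subset F_{a+b-r}$ for all $a,b$. This holds for $r=1$. The commutator then induces an alternating $B_0$-bilinear biderivation of $B$ of weight $-r$. Trivializing $\OO(-1)$ on $\PP_I$, we embed $B$ into its localization $B_0^n[x,x^{-1}]$. The latter is smooth of relative dimension $1$ over $B_0$, so the biderivation vanishes. Thus we can replace $r$ by $r+1$, and by induction $A$ is commutative.
\end{proof}

\section{The $\Ext$-algebra of the generator}\label{ext-sec}

\subsection{The generator}

For $0\le a\le d$ consider the truncated Koszul complex of graded $S$-modules
$$T_a=\bigl[{\textstyle\bigwedge^d}V\ot S(a-d)\to\ldots\to{\textstyle\bigwedge^a}V\ot S\bigr],$$
placed in degrees $[a-d,0]$, and set $T=\bigoplus_aT_a$. We use the same notation for the associated complexes on $\PP$. There $T_0\simeq0$, and $T_a\simeq\Omega^{a-1}(a)$ for $a\ge1$. The complex $G_a$ on a marked scheme is obtained from $T_a$ by replacing $S(j)$ with $L^j$. In particular, $G_a|_U=\pi^*T_a$.

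As in \cite{P1}, we treat $\Ext^*(G,G)$ as a category. Its objects are $\OO_{p_1},\ldots,\OO_{p_n},G_1,\ldots,G_d$.

\begin{lem}\label{gen-lem}
The object $G$ is a compact generator of $D_{qc}(X)$.
\end{lem}

\begin{proof}
Suppose that $\RHom(G,F)=0$. The vanishing of $\RHom(\OO_Z,F)$ implies that the local cohomology of $F$ along $Z$ vanishes. So $F$ is the derived direct image of $F|_U$. Hence $\RHom_\PP(T_a,\pi_*(F|_U))=0$ for all $a$. The complexes $T_1,\ldots,T_d$ generate $\OO(1-d),\ldots,\OO$, and hence $D_{qc}(\PP)$. Since $U\to\PP$ is affine, we get $F=0$.
\end{proof}

By \cite{Ke1}, the functor $\RHom(G,\cdot)$ is therefore an equivalence of $D_{qc}(X)$ with the derived category of modules over $\RHom(G,G)$.

\subsection{Weights on the cone}

In the following lemma $R=k$ is a field. Let $\Theta_w$ be the component of internal degree $-w$ of the complex $\Hom_S(T,T)$. For $\NN\in D^b(\PP)$ set
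$$\Phi(\NN)=\RHom_\PP(T,T\ot\NN).$$
Local cohomology at the irrelevant ideal of $S$, together with local duality, gives a triangle
\begin{equation}\label{loc-eq}
\Theta_{d-w}^*[-d]\to\Theta_w\to\Phi(\OO(-w)).
\end{equation}

\begin{lem}\label{ampl-lem}
(i) For $w\ge0$, the cohomology of $\Theta_w$ is concentrated in degree $w$.

\noindent
(ii) Let $\BB$ be a nonspecial type and let $0\le w\le d$. Then $\Phi(\BB_w)\in D^{\le w}$ and $\Phi(\QQ_w)\in D^{\ge w-1}$.
\end{lem}

\begin{proof}
(i) The complex $T_a$ resolves a module $\Sigma_a$ that lives in internal degrees $\ge0$. The space $\Ext^i_S(\Sigma_a,\Sigma_b)_{-w}$ is a subquotient of $\Hom(\bigwedge^{a+i}V,(\Sigma_b)_{i-w})$, so it vanishes for $i<w$.

Now let $i>w$, so that $i\ge1$. Since $\Sigma_a(-a)$ is the $a$th syzygy module of $k$, we have
$$\Ext^i_S(\Sigma_a,\Sigma_b)_{-w}=\Ext_S^{i+a}(k,\Sigma_b)_{-w-a}.$$
The formula $\RHom_S(k,T_b)=(k\ot_ST_b)(d)[-d]$ shows that $\Ext^c_S(k,\Sigma_b)$ is concentrated in internal degree $-c$. So the right-hand side is zero.

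(ii) By (i) and \eqref{loc-eq},
\begin{equation}\label{line-eq}
\Phi(\OO(-e))\in D^{[e-1,e]}\quad\text{for }0\le e\le d.
\end{equation}
For $l\le w$, apply \eqref{line-eq} to the resolution
$$0\to\Omega^l(l-w)\to{\textstyle\bigwedge^l}V\ot\OO(-w)\to\ldots\to\OO(l-w)\to0.$$
This gives $\Phi(\Omega^l(l-w))\in D^{\le w}$. For $l\ge w$, apply it to the resolution
$$0\to{\textstyle\bigwedge^d}V\ot\OO(l-w-d)\to\ldots\to{\textstyle\bigwedge^{l+1}}V\ot\OO(-w-1)\to\Omega^l(l-w)\to0.$$
This gives $\Phi(\Omega^l(l-w))\in D^{\ge w}$. In both cases all the twists that occur lie between $-d$ and $0$.

Lemma \ref{koszul-lem}(ii), applied to the cone, now shows that $\Phi(\FF_w)\in D^{\le w}$ and $\Phi(\HH_w)\in D^{\ge w}$. For $w\ge1$ the assertion follows from \eqref{BQ-eq}. For $w=0$ it follows from \eqref{line-eq}, since $\BB_0$ and $\QQ_0$ are trivial bundles.
\end{proof}

For a nonspecial type $\BB$ over $R$ we define
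$$E_\BB=\Ext^*_{X_0}(G,G).$$
Since $G$ is $\G_m$-equivariant, this algebra has a second grading, by weight.

\begin{prop}\label{pure-prop}
The $R$-module $E_\BB$ is finitely generated and projective, and it commutes with base change. Its component of cohomological degree $w$ has weight $w$.
\end{prop}

\begin{proof}
Let $C_w$ be the weight $w$ part of the perfect complex $\RHom_{X_0}(G,G)$. It is enough to show that the derived fibers of $C_w$ are concentrated in degree $w$. So we may assume that $R$ is a field.

The terms of $G^\vee\ot G$ are sums of line bundles $L^e$ with $e\ge-d$. For such $e$,
$$R\Gamma(\PP^d,\OO(e))=\bigoplus_{w\ge0}x^wS_{e-w}.$$
Tensor the sequence $0\to\OO\to\nu_*\OO\to\nu_*\OO/\OO\to0$ with $G^\vee\ot G$. We find that $C_w=0$ for $w<0$, while for $w\ge0$ the complex $C_w$ is the fiber of the composition
$$\Theta_w^{\oplus n}\to\Phi(\OO(-w))^{\oplus n}\to\Phi(\QQ_w).$$

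For $w>d$ we have $\QQ_w=0$, and Lemma \ref{ampl-lem}(i) applies. Let $0\le w\le d$. Since $\Theta_w\in D^{\ge w}$ and $\Phi(\QQ_w)\in D^{\ge w-1}$, we have $C_w\in D^{\ge w}$. On the other hand, \eqref{loc-eq} and the octahedral axiom give a triangle
$$(\Theta^*_{d-w})^{\oplus n}[-d]\to C_w\to\Phi(\BB_w).$$
By Lemma \ref{ampl-lem}, both outer terms are in $D^{\le w}$. Hence so is $C_w$.
\end{proof}

\subsection{The degeneration to the cone}

Let $X$ be a marked scheme of type $\BB$. The Rees algebra $\bigoplus_w\FF_ws^w\subset\cA[s]$, with the filtration induced by $\FF_\bullet[s]$, is a filtered form of $\BB\ot R[s]$. By Proposition \ref{form-prop}, it defines a marked scheme $\XX$ over $R[s]$. Its fibers at $s=0$ and $s=1$ are $X_0$ and $X$. The grading by the powers of $s$ gives a $\G_m$-action on $(\XX,L)$. It extends the action on $X_0$, and $s$ has weight $1$.

\begin{prop}\label{rees-prop}
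Assume that $\BB$ is nonspecial. Then $X$ is nonspecial, and there are canonical isomorphisms of algebras
$$\Ext^*_\XX(G,G)\simeq E_\BB[s],\qquad\Ext^*_X(G,G)\simeq E_\BB.$$
\end{prop}

\begin{proof}
Let $C=\RHom_\XX(G,G)$. Its cohomology is finitely generated over $R[s]$, so its weight components $C_w$ are acyclic for $w\ll0$. By Proposition \ref{pure-prop}, there are triangles
$$C_{w-1}\xrightarrow{\ s\ }C_w\to E_\BB^w[-w].$$
Induction on $w$ shows that $C_w\in D^{\le w}$, that $H^w(C_w)\to E^w_\BB$ is an isomorphism, and that $s\colon H^i(C_{w-1})\to H^i(C_w)$ is an isomorphism for $i<w$. So the subalgebra $\bigoplus_wH^w(C_w)$ is identified with $E_\BB$, and $H^*(C)=E_\BB[s]$. Setting $s=1$ gives the second isomorphism.

In particular, the modules $H^i(X,\OO)$ are projective and $H^0(X,\OO)=R$. For $j\ne0$, the cohomology $H^*(X_0,L^j)$ is projective and concentrated in one degree. The analogous triangles then show that $H^*(\XX,L^j)\simeq H^*(X_0,L^j)[s]$. Hence $X$ is nonspecial.
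\end{proof}

We use Kadeishvili's theorem \cite{Ka} in the following standard form. Suppose that the cohomology modules of a dg-category are projective and that the identity morphisms span direct summands. Then the dg-category has a minimal model, unique up to gauge equivalence. The same holds in the presence of an additional grading, with all maps homogeneous. If the morphism complexes are bounded and flat, as \v Cech complexes are, then minimal models commute with base change.

Applying this to $\RHom_X(G,G)$, we get a map
\begin{equation}\label{ainf-eq}
a_\infty\colon\{\text{marked schemes of type }\BB\}/{\simeq}\ \longrightarrow\ \MM_\infty(E_\BB),
\end{equation}
natural in $R$. Here $\MM_\infty(E_\BB)$ is the set of gauge equivalence classes of minimal $R$-linear $A_\infty$-structures on $E_\BB$ with the given $m_2$.

For $d=1$ this is the map of \cite{P1} and \cite{P2}. Indeed, the generators of $\Hom(\OO,\OO_{p_i})$ and $\Ext^1(\OO_{p_i},\OO)$ used there extend to $\XX$ as classes of weights $0$ and $1$.

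\section{From moduli of marked schemes to moduli of $A_\infty$-structures}\label{moduli-sec}

Throughout this section $\BB$ is a nonspecial type over $R$, and $E=E_\BB$.

\subsection{Deformations of negative weight}

Let $\CC$ be a minimal $A_\infty$-category over $R$ with projective morphism modules, in which the identity morphisms span direct summands. Assume that $\CC$ has a second grading by nonnegative weights, preserved by its $A_\infty$-structure $\mu^{(0)}$. We denote by $CH^*(\CC)_{-r}$ the complex of Hochschild cochains that lower the weight by $r$. The upper index is the total degree, and the differential is $[\mu^{(0)},\cdot\,]$. For $r>0$ these cochains have no component of length zero.

A {\it negative deformation} of $\CC$ is an $R[s]$-linear $A_\infty$-structure on $\CC[s]$ of the form
$$\mu=\mu^{(0)}+\sum_{r\ge1}s^r\mu^{(r)},\qquad\mu^{(r)}\in CH^2(\CC)_{-r}.$$
The sum is finite on any given arguments. The automorphisms of the bar coalgebra with components $\id+\sum_{r\ge1}s^rf^{(r)}$, where $f^{(r)}\in CH^1(\CC)_{-r}$, form a group that acts on negative deformations. Let $\Def(\CC)$ be the set of orbits.

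Consider $E$ with zero higher products. By Proposition \ref{pure-prop}, in this case $\mu^{(r)}$ has exactly $r+2$ arguments and $f^{(r)}$ has exactly $r+1$. So setting $s=1$ gives a bijection
\begin{equation}\label{DefE-eq}
\Def(E)\simeq\MM_\infty(E).
\end{equation}

The next lemma is an elementary case of the invariance principle of \cite{GM}. We give a proof that works in every characteristic.

\begin{lem}\label{res-lem}
Let $\CC'\subset\CC$ be a full subcategory. Suppose that the restriction $CH^*(\CC)_{-r}\to CH^*(\CC')_{-r}$ is a quasi-isomorphism for every $r>0$. Then the restriction $\Def(\CC)\to\Def(\CC')$ is bijective.
\end{lem}

\begin{proof}
Cochains can be extended by zero. So the restriction of cochains is surjective, and its kernel $K^*_{-r}$ is acyclic.

Given a negative deformation of $\CC'$, extend its coefficients with $r\ge1$ by zero to obtain a series $\mu$ for $\CC$. Let $\mu\circ\mu$ denote the square of the corresponding coderivation. Suppose that $\mu\circ\mu\equiv s^r\phi\bmod s^{r+1}$ with $r\ge1$. Then $\phi\in K^3_{-r}$, and $\phi$ is a cocycle because $[\mu,\mu\circ\mu]=0$. Write $\phi=[\mu^{(0)},\psi]$ with $\psi\in K^2_{-r}$, and replace $\mu$ by $\mu-s^r\psi$. This increases $r$ and does not change the restriction to $\CC'$. Passing to the limit proves surjectivity.

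Now suppose that $\mu$ and $\mu'$ have equivalent restrictions. After extending the equivalence to $\CC$, we may assume that the restrictions are equal. If $\mu'-\mu\equiv s^r\phi\bmod s^{r+1}$, then $\phi$ is a cocycle in $K^2_{-r}$. So $\phi=[\mu^{(0)},\psi]$ with $\psi\in K^1_{-r}$. Acting by $\id\pm s^r\psi$ makes $\mu$ and $\mu'$ agree modulo $s^{r+1}$, without changing the restrictions. The product of these transformations converges $s$-adically, which proves injectivity.
\end{proof}

\subsection{The category of the affine covering}

Define a linear category $\uu$, concentrated in degree $0$, as follows. Its objects are the nonempty subsets $I\subset\{1,\ldots,d\}$. We set $\uu(I,J)=\BB(\PP_J)$ for $I\subset J$, and $\uu(I,J)=0$ otherwise. Composition is given by restriction and multiplication. Let $1_{IJ}\in\uu(I,J)$ denote the function $1$.

Replacing $\BB$ in this definition by the Rees algebra of a filtered form gives an element of $\Def(\uu)$.

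\begin{lem}\label{cech-lem}
(i) The resulting map from isomorphism classes of filtered forms of $\BB$ to $\Def(\uu)$ is injective. If $\BB$ is non-exceptional, it is bijective.

\noindent
(ii) If $\BB$ is non-exceptional, then $HH^i(\uu)_{-r}=0$ for $i\le1$ and $r>0$.

\noindent
(iii) One has $HH^2(\uu)_{-r}=0$ for $r>4d+2$.
\end{lem}

\begin{proof}
(i) For degree reasons, a negative deformation of $\uu$ is an ordinary graded $R[s]$-linear category. Setting $s=1$, we identify $\Def(\uu)$ with the set of isomorphism classes of filtered linear categories $\mathfrak a$ equipped with an isomorphism $\gr\mathfrak a\simeq\uu$.

For such a category set $A_I=\mathfrak a(I,I)$. The elements $1_{IJ}$ have weight $0$, so they lift uniquely to $F_0\mathfrak a$. For $I\subset J$ the map
$$A_J\to\mathfrak a(I,J),\qquad a\mapsto a1_{IJ},$$
is a filtered isomorphism, since it is an isomorphism on $\gr$. The rule $\rho_{IJ}(a)1_{IJ}=1_{IJ}a$ therefore defines a transitive system of filtered homomorphisms $\rho_{IJ}\colon A_I\to A_J$. Thus $\Def(\uu)$ classifies systems of filtered associative algebras $(A_I)$ whose associated graded system is $(\BB(\PP_I))$.

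If all the $A_I$ are commutative, then the maps $A_I\ot_{\OO(\PP_I)}\OO(\PP_J)\to A_J$ are isomorphisms, again by passing to $\gr$. So the commutative systems are exactly the filtered forms of $\BB$. In the non-exceptional case every system is commutative, by Lemma \ref{comm-lem}(ii).

(ii) There are no cochains of negative weight in degrees $\le0$. A cocycle of degree $1$ is a derivation. It kills each $1_{IJ}$ for weight reasons, and it kills each $\uu(I,I)$ by Lemma \ref{comm-lem}(i). So it is zero.

(iii) Let $B=\BB(\PP_I)\subset B_0^n[x]$ and let $u=x^{d+1}$. The component of $B/uB$ of weight $w$ is $B_w$ for $w\le d$, and is $\QQ_{w-d-1}(\PP_I)$ for $w>d$. So $B=B_0[u]\ot_{B_0}N$ for a graded submodule $N\subset B$ that lives in weights $\le2d+1$.

As an associative algebra, $B$ is therefore generated by $B_0$, $u$ and $N$. Defining relations are given by the ring structure of $B_0$, the module structure of $N$, the commutators of the generators, and the expansions of products of two elements of $N$. All of these have weight at most $4d+2$. To obtain a presentation of $\uu$, add the generators $1_{IJ}$, the relations $1_{JJ'}1_{IJ}=1_{IJ'}$, and the relations $1_{IJ}b=(b|_{\PP_J})1_{IJ}$ for the generators $b$. These obey the same bound.

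A $2$-cocycle of weight $-r$ defines a graded square-zero extension of $\uu$ whose kernel lives in weights $\ge r$. If $r>4d+2$, homogeneous lifts of the generators satisfy all the relations. So the extension splits.
\end{proof}

\subsection{Comparison of Hochschild complexes}\label{comp-sec}

Let $\XX$ be the degeneration of a marked scheme $X$ of type $\BB$. Cover $\XX$ by the $\G_m$-invariant affine subsets $t_a\ne0$ and $x_ls^l\neq0$, with $x_l$ as in the proof of Proposition \ref{form-prop}. Replace each $\OO_{p_i}$ by a finite resolution by equivariant vector bundles. Let $\OO_I$ be the direct image on $\XX$ of the structure sheaf of $U_I\subset\XX$.

Complexes of quasicoherent sheaves on $\XX$ form a dg-category whose morphisms are \v Cech complexes. Let $\CC^{dg}(\XX)$ be the subcategory with the objects $\OO_{p_i}$, $G_1,\ldots,G_d$ and $\OO_I$, and with the following morphisms:
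\begin{itemize}
\item all morphisms whose source is one of the $\OO_{p_i}$ or $G_a$;
\item the sheaf maps $\OO_I\to\OO_J$ for $I\subset J$, which form the module $\OO(U_J)$.
\end{itemize}
Setting $s=0$ gives the analogous category $\CC^{dg}(X_0)$. Up to homogeneous quasi-equivalence, it depends only on $\BB$.

The modules $\Ext^*(\OO_{p_i},\OO_I)$ vanish. For $a\ge1$, the module $\Ext^*(G_a,\OO_I)$ is concentrated in degree $0$, and consists of the sections of $\pi^*(\Omega^{a-1}(a))^\vee$ over $U_I$. Together with Propositions \ref{pure-prop} and \ref{rees-prop}, this shows that the cohomology $H$ of $\CC^{dg}(X_0)$ is projective over $R$ and has nonnegative weights. It also shows that the cohomology of $\CC^{dg}(\XX)$ is isomorphic to $H[s]$ as a graded module.

Fix a homogeneous minimal model $\CC$ of $\CC^{dg}(X_0)$. It contains $E$ and $\uu$ as full subcategories. Their higher products vanish, by Proposition \ref{pure-prop} and for degree reasons respectively.

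\begin{prop}\label{HH-prop}
For every $r>0$, the restriction maps
$$CH^*(E)_{-r}\longleftarrow CH^*(\CC)_{-r}\longrightarrow CH^*(\uu)_{-r}$$
are quasi-isomorphisms.
\end{prop}

\begin{proof}
In this proof $U$, $U_I$ and $Z$ refer to the cone $X_0$, and $F,F'$ denote objects of $E$. Cochains of a given weight form a direct summand of the full Hochschild complex. All the maps below commute with the projections to these summands.

The category $\CC$ has no morphisms from $\uu$ to $E$. So it is glued from $E$ and $\uu$ along the bimodule $M(F,I)=\RHom(F,\OO_I)$. The cochains that have an argument in $M$ form, up to a shift, the complex of derived bimodule endomorphisms of $M$. This gives the standard description of the kernels of the two restriction maps (cf.\ \cite{Ke2}, \cite[Sec.\ 4]{LV}):
\begin{itemize}
\item the kernel of the restriction to $E$ is the Hochschild complex of $\uu$ with coefficients in the fiber of $\uu\to\RHom_E(M,M)$;
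\item the kernel of the restriction to $\uu$ is the Hochschild complex of $E$ with coefficients in the fiber of $E\to\RHom_\uu(M,M)$.
\end{itemize}

\noindent{\bf Step 1}. {\it The first kernel is acyclic.}
The Hochschild complex of $\uu$ involves only the values of the coefficient bimodule on pairs $I\subset J$. For such a pair $U_J\subset U_I$, and Lemma \ref{gen-lem} gives
$$\RHom_E\bigl(M(\cdot,I),M(\cdot,J)\bigr)\simeq\RHom_{X_0}(\OO_I,\OO_J)\simeq\OO(U_J)=\uu(I,J).$$

\noindent{\bf Step 2}. {\it The fiber of $E\to\RHom_\uu(M,M)$ is the bimodule
$$E_Z(F,F')=R\Gamma_Z(X_0,F^\vee\ot F').$$}
A vector bundle $\NN$ on $U$ defines a $\uu$-module $I\mapsto\NN(U_I)$. This module has a finite projective resolution with terms
$$\bigoplus_{|I|=q+1}\uu(I,\cdot)\ot_{\OO(U_I)}\NN(U_I),\qquad q\ge0.$$
Indeed, the value of this complex at $J$ is the chain complex of the simplex with vertex set $J$, with coefficients in $\NN(U_J)$. Morphisms from this resolution to the module of another bundle $\NN'$ form the \v Cech complex of $\NN^\vee\ot\NN'$. So $\Perf(U)$ embeds fully faithfully into the derived category of $\uu$-modules.

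This embedding sends $F^\vee|_U$ to $M(F,\cdot)$. Hence $E\to\RHom_\uu(M,M)$ is the restriction map $\RHom_{X_0}(F,F')\to\RHom_U(F,F')$, whose fiber is $E_Z$.

\noindent{\bf Step 3}. {\it The complex $CH^*(E,E_Z)_{-r}$ is acyclic for $r>0$.}
Let $j\colon W\to X_0$ be the neighborhood \eqref{W-eq} of $Z$. Set
$$P=\OO(W)=R^n[y_1,\ldots,y_d],\qquad N(F)=\Gamma(W,F).$$
Thus $N(F)$ is a perfect complex of $P$-modules. The local cohomology of $P$ along $Z$ is a single module $\Lambda=H^d_Z(\OO)$, in degree $d$. Viewing $\Lambda$ as a symmetric $P$-bimodule, we have
$$E_Z(F,F')\simeq\RHom_{P\ot_RP}\bigl(N(F)\ot_RN(F')^\vee,\Lambda\bigr)[-d].$$
By adjunction,
$$CH^*(E,E_Z)\simeq\RHom_{P\ot_RP}\bigl(N^\vee\ot^{\mathbb L}_EN,\Lambda\bigr)[-d].$$

Now $N(F)^\vee=\RHom(F,j_*\OO_W)$. By Lemma \ref{gen-lem}, the evaluation map
$$\RHom(G,j_*\OO_W)\ot^{\mathbb L}_EG\to j_*\OO_W$$
is an isomorphism. Taking sections over $W$, we see that the evaluation map $N^\vee\ot^{\mathbb L}_EN\to P$ is a quasi-isomorphism of $P$-bimodules. The Koszul resolution of the diagonal of $P$ then gives
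$$HH^{d+q}(E,E_Z)\simeq HH^q(P,\Lambda)\simeq\Lambda\ot_R{\textstyle\bigwedge^q}\langle\partial_{y_1},\ldots,\partial_{y_d}\rangle.$$
The module $\Lambda$ is spanned over $R^n$ by the monomials $y_1^{-\alpha_1}\cdots y_d^{-\alpha_d}$ with all $\alpha_a\ge1$. Since $y_a$ has weight $-1$, all weights on the right-hand side are at least $d$. This proves the claim and the proposition.
\end{proof}

\subsection{Proofs of Theorem A and Corollary B}

\begin{proof}[Proof of Theorem A]
Part (i) follows from Lemmas \ref{koszul-lem} and \ref{cone-ns-lem}, together with Propositions \ref{pure-prop} and \ref{rees-prop}.

Lemma \ref{res-lem}, Proposition \ref{HH-prop} and \eqref{DefE-eq} give bijections
\begin{equation}\label{bij-eq}
\MM_\infty(E)\simeq\Def(E)\xleftarrow{\ \sim\ }\Def(\CC)\xrightarrow{\ \sim\ }\Def(\uu).
\end{equation}
Let $X$ be a marked scheme of type $\BB$, and take a homogeneous minimal model of $\CC^{dg}(\XX)$ over $R[s]$. Its reduction modulo $s$ is a homogeneous minimal model of $\CC^{dg}(X_0)$. After a gauge transformation independent of $s$, it is therefore a negative deformation of $\CC$. Its restriction to $E$ is $a_\infty(X)$. Its restriction to $\uu$ is the deformation associated with the filtered form of $X$.

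So under \eqref{bij-eq} and Proposition \ref{form-prop}, the map \eqref{ainf-eq} becomes the map of Lemma \ref{cech-lem}(i). Hence $a_\infty$ is always injective, and it is bijective when $\BB$ is non-exceptional.

By Proposition \ref{HH-prop} and Lemma \ref{cech-lem}(iii),
\begin{equation}\label{HH2-eq}
HH^2(E)_{-r}=0\quad\text{for }r>4d+2.
\end{equation}
If two minimal $A_\infty$-structures on $E$ first differ in $m_i$, then the difference is a cocycle in $CH^2(E)_{2-i}$. For $i>4d+4$ it is a coboundary, so it can be removed by a gauge transformation. Thus two structures with the same $m_i$ for $i\le4d+4$ are gauge equivalent. Together with the injectivity of $a_\infty$, this proves (iii).

It remains to prove representability in (ii). We use the following result \cite[Thm.\ 2.2.6]{P2}. Consider a vector bundle of graded algebras over a scheme, and suppose that all its fibers satisfy $HH^i_{<0}=0$ for $i\le1$. Then the Zariski sheaf of gauge equivalence classes of minimal $A_\infty$-structures is represented by a scheme $\MM_\infty$, affine over the base.

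By Proposition \ref{HH-prop} and Lemma \ref{cech-lem}(ii), this applies over $\cS^\circ_{d,n}$. By Lemma \ref{comm-lem}(ii), marked schemes of non-exceptional type have no nontrivial automorphisms, so their moduli stack is a sheaf. The bijections $a_\infty$ identify this sheaf with $\MM_\infty$ on Noetherian schemes.

Finally, we check that $\MM_\infty$ is of finite type. Let $O$ be its ring of functions over an affine open subset $\Spec R\subset\cS^\circ_{d,n}$. It is a graded subring of the ring of functions on the scheme of all minimal $A_\infty$-structures, in which the coefficients of $m_i$ have degree $i-2$. Hence $O_0=R$, and each $O_r$ is a finitely generated $R$-module. A tangent vector of weight $-r$ at the trivial structure over a residue field $k$ comes from a class in $HH^2(E\ot k)_{-r}$. By \eqref{HH2-eq} over $k$ and Nakayama's lemma, $(O_{>0}/O_{>0}^2)_r=0$ for $r>4d+2$. So $O$ is finitely generated over $R$.
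\end{proof}

\begin{proof}[Proof of Corollary B]
Let $X$ be a connected smooth projective variety, and let $L$ be a sufficiently high power of an ample line bundle. By Bertini's theorem, $d$ general sections of $L$ give a marking. It is nonspecial by Serre vanishing and duality. Its type is non-exceptional by case (a) of Lemma \ref{exc-lem}. By Lemma \ref{gen-lem}, $D^b(X)\simeq\Perf(E^\infty)$ for $E^\infty=a_\infty(X)$.

Conversely, by Theorem A, each $E^\infty$ as in the statement satisfies $\Perf(E^\infty)\simeq\Perf(X)$ for some nonspecial marked scheme $X$. It remains to recall that a projective scheme over a perfect field is smooth if and only if its dg-category of perfect complexes is smooth \cite[Prop.\ 3.13]{Lu}.
\end{proof}

\subsection{Examples and the role of the assumptions}

\begin{ex}\label{hyp-ex}
Let $k=\mathbb C$, and let $f(z_0,z_1)$ be a binary form of degree $n$ with distinct roots, where $2\le n\le d+2$. The ring $B=k[z_0,z_1]/(f)$ embeds into $k^n[x]$, and $\BB_w=B_w\ot\OO(-w)$ is a nonspecial non-exceptional type.

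For a marked scheme of this type, $\Gamma$ is a free $S$-module with $\Gamma/V\Gamma=B$. So these marked schemes are the hypersurfaces $F(z,t)=0$ of degree $n$ in $\PP^{d+1}$ with $F(z,0)=f$, taken up to adding linear forms in $t$ to $z_0$ and $z_1$. Fix a complement $N$ to $\langle\partial_0f,\partial_1f\rangle$ in the space of binary forms of degree $n-1$. Exactly one such substitution puts the part of $F$ linear in $t$ into $V\ot N$.

By Theorem A, the moduli scheme of minimal $A_\infty$-structures on $E_\BB$ is therefore the affine space of dimension
$$\binom{n+d+1}{d+1}-(n+1)-2d.$$
This gives $26$ for quartic surfaces and $114$ for quintic threefolds.
\end{ex}

\begin{prop}\label{sharp-prop}
Let $k$ be a field.

\noindent
(i) Let $X$ be a marked scheme over $k$ with $H^d(X,L)\neq0$. Then the trivial $A_\infty$-structure on $\Ext^*_X(G,G)$ does not come from any marked scheme of dimension $d$.

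\noindent
(ii) Let $d\ge2$, and let $\BB$ be an exceptional nonspecial type of the form $\BB_w=B_w\ot\OO(-w)$, where $B\subset k^n[x]$. An example is the type of $(\PP^d,\OO(1))$. Then $a_\infty$ is not surjective over $k[\epsilon]/(\epsilon^2)$.
\end{prop}

\begin{proof}
(i) Consider the composition map
\begin{equation}\label{comp-eq}
\Ext^d(\OO_Z,\OO)\ot\Hom(\OO,\OO_Z)\to H^d(\OO).
\end{equation}
Since $t_1$ vanishes on $Z$, its image lies in the kernel of $t_1\colon H^d(X,\OO)\to H^d(X,L)$. The latter map is surjective, so \eqref{comp-eq} is not.

Suppose that a marked scheme $X'$ has the same $\Ext$-algebra $E$, with trivial $A_\infty$-structure. Let $\overline E$ be the quotient of $E$ by the ideal generated by the identities of the objects $\OO_{p_i}$. The functor $\Perf(X')\simeq\Perf(E)\to\Perf(\overline E)$ kills these objects, so it factors through the Verdier quotient by them. By the localization theorem \cite{Ne}, this quotient is a full subcategory of $\Perf(U')$, where $U'$ is the complement of the marked points.

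Hence the map $H^d(X',\OO)\to\overline E$ factors through $H^d(U',\OO)$. This group is zero, since $U'$ is covered by $d$ affine subsets. So \eqref{comp-eq} is surjective, a contradiction.

(ii) Let $\delta$ be a nonzero derivation of $B$ of weight $-r$. Then $t_1^r\delta$ and $\theta=t_1\partial/\partial t_2$ act as derivations of the sheaf $\BB$, of weights $-r$ and $0$. The formula
$$a*b=ab+\epsilon\,t_1^r\delta(a)\,\theta(b)$$
defines a system of filtered associative algebras, as in the proof of Lemma \ref{cech-lem}(i). Taking $b=t_2/t_1$ shows that it is not commutative. By \eqref{bij-eq}, it gives an $A_\infty$-structure outside the image of $a_\infty$.
\end{proof}

\end{document}
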